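\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qcm}{\mathbb{Q}^{\mathrm{cm}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}

\title{Dynamical spectra of simple abelian varieties\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which algebraic integers are eigenvalues of endomorphisms of simple complex abelian varieties, and in exactly which dimensions. This classifies the dynamical degree sequences of automorphisms of these varieties. For each Salem number we find the least dimension in which it is a first dynamical degree, and we decide whether its logarithm is an entropy. We also characterize the Pisot units that are first dynamical degrees: all those of degree at most five occur, and infinitely many of degree six do not.
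\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $f$ be an automorphism of a complex abelian variety $X$ of dimension $g$. Its $k$-th dynamical degree $\lambda_k(f)$ is the spectral radius of $f^*$ on ${\rm H}^{k,k}(X)$, and its topological entropy is $\max_k\log\lambda_k(f)$. All these numbers are determined by the eigenvalues of $f^*$ on ${\rm H}^1(X,\CC)$, which we call the \emph{eigenvalues of $f$}. Every algebraic unit is an eigenvalue on a power of an elliptic curve. The problem becomes arithmetic when $X$ is required to be simple, because $f$ then lies in a division algebra with a positive anti-involution.

Dang and Herrig \cite{DH} asked which numbers are dynamical degrees on simple abelian varieties. Extending an example of Herrig \cite{Her}, they attached to each Salem number $\lambda$ of degree $s$ automorphisms with eigenvalue $\lambda$, hence with $\lambda_1(f)=\lambda^2$, in dimensions $s,2s,3s,\dots$. They also classified the dynamical degree sequences up to dimension four. Sugimoto \cite{Sug1} extended their construction to units whose conjugates are real or of modulus one, and deduced that every Salem number is itself a first dynamical degree. In \cite{Sug2} he computed the smallest first dynamical degree larger than $1$ in each dimension from $2$ to $10$.

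\medskip

We solve the realization problem for all algebraic integers and all dimensions. Let $L$ be a number field. Denote by $E=E(L)$ its largest subfield that is totally real or a CM-field, by $E_0$ the maximal totally real subfield of $E$, and by a bar the complex conjugation of $E$. Put
$$d=[L:E],\qquad e_0=[E_0:\Q],\qquad
g(L)=\begin{cases}2e_0&\text{if $E=E_0$ and $d=2$,}\\ e_0d^2&\text{otherwise.}\end{cases}$$
For a prime $\ell$, let $d_\ell$ be the largest power of $\ell$ dividing $d$. We call $L$ \emph{adequate} if for every prime $\ell\mid d$ there is a finite place $v$ of $E$ such that all local degrees of $L/E$ above $v$ and above $\bar v$ are divisible by $d_\ell$. If $E$ is a CM-field and these places can be chosen with $v\neq\bar v$, we call $L$ \emph{strongly adequate}. Both properties can be checked on the finitely many ramified primes and Frobenius classes of the Galois closure of $L$.

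\begin{thma}
Let $\alpha$ be an algebraic integer and $L=\Q(\alpha)$. Then $\alpha$ is an eigenvalue of an endomorphism of a simple abelian variety if and only if $L$ is adequate.

If $L$ is adequate, the dimensions in which this happens are exactly the positive multiples of $g(L)$, with one reservation: the dimension $g(L)$ itself is missing precisely when $E$ is a CM-field and one of the following holds.
\begin{enumerate}
\item[(a)] $L$ is not strongly adequate.
\item[(b)] $d=2$ and $E$ is imaginary quadratic.
\item[(c)] $d=1$ and $E$ has no primitive CM-type.
\end{enumerate}
\end{thma}

The endomorphism is an automorphism exactly when $\alpha$ is a unit. If $P$ is the minimal polynomial of $\alpha$, then $\lambda_k(f)$ is the product of the $2k$ largest moduli of the roots of $P^{2g/\deg P}$. Thus Theorem A lists the dynamical degree sequences of automorphisms of simple abelian varieties in every dimension. Theorem \ref{main} refines it by determining the possible actions on ${\rm H}^{1,0}(X)$.

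The general constructions of \cite{DH,Sug1} concern fields $L$ that are quadratic over a totally real field. At the other extreme, a unit of degree $n\geq3$ with Galois group $S_n$ which is not totally real occurs exactly in the dimensions divisible by $n^2$. Some units never occur, for instance the roots of $t^4+4t^3+9t^2+3t+1$.

The divisibility of local degrees, and the word adequate, come from Schacher's study of subfields of division algebras over a fixed number field \cite{Sch}. In our situation the center is unknown, the algebra must carry a positive anti-involution, and its dimension has to be controlled exactly. Once the algebra is found, the abelian variety is provided by a theorem of Shimura \cite{Shi}.

\medskip

A dynamical degree does not determine the eigenvalues, so prescribing a single one is a separate problem. The next result shows that the square in the theorem of Dang and Herrig cannot be removed for the entropy, and that Sugimoto's construction has the smallest possible dimension.

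\begin{thmb}
Let $\lambda$ be a Salem number of degree $s$.
\begin{enumerate}
\item[(i)] The number $\log\lambda$ is the entropy of an automorphism of a simple abelian variety if and only if $\sqrt\lambda$ is a Salem number.
\item[(ii)] The least dimension of a simple abelian variety with an automorphism $f$ such that $\lambda_1(f)=\lambda$ is $s$ if $\sqrt\lambda$ is a Salem number, and $2s$ otherwise.
\end{enumerate}
\end{thmb}

A \emph{Perron unit} is an algebraic unit $\lambda>1$ whose other conjugates have modulus less than $\lambda$. Salem numbers and Pisot units are examples.

\begin{thmc}
Let $\lambda$ be a Perron unit.
\begin{enumerate}
\item[(i)] If $\Q(\lambda)$ is adequate, then $\lambda$ is the first dynamical degree of an automorphism of a simple abelian variety. This applies whenever the degree of $\lambda$ is prime or at most five, and whenever its Galois group is the full symmetric group.
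\item[(ii)] If $\lambda$ is a Pisot unit, then it is such a first dynamical degree if and only if $\Q(\lambda)$ is adequate. This fails for infinitely many Pisot units of degree six.
\end{enumerate}
\end{thmc}

For (i) we cannot simply use the eigenvalue $\sqrt\lambda$, since we have no control on its local degrees. We build instead a non-real unit of modulus $\sqrt\lambda$ with prescribed local behavior. The equivalence in (ii) does not extend to all Perron units (Remark \ref{perron}), and we do not give a closed description of all first dynamical degrees when the dimension is left free.

\section{Abelian varieties and division algebras}

General references for this section are \cite{BL,Mum,Rei}.

\subsection{Endomorphisms and dynamical degrees}\label{endo}

Let $X$ be a simple abelian variety of dimension $g$. We write $V={\rm H}_1(X,\Q)$ and denote by $J$ the complex structure on the tangent space $V\otimes\R$. Simplicity means that there is no subspace $0\neq W\subsetneq V$ with $W\otimes\R$ stable under $J$. The algebra $\End_\Q(X)$ is a division algebra with a positive anti-involution. By Albert's classification, either its center is a CM-field, or its center is totally real and its degree is at most $2$. Here the degree is the square root of the dimension over the center.

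An endomorphism $f$ has an irreducible minimal polynomial $P\in\Z[t]$, say of degree $n$. Its characteristic polynomial on $V$ is $P^m$ with $m=2g/n$. Its \emph{analytic polynomial} $\chi$, the characteristic polynomial on the complex tangent space, satisfies $\chi\bar\chi=P^m$. If $\alpha$ is a root of $P$ of maximal modulus and $f$ is an automorphism, then
\begin{equation}\label{degrees}
\lambda_1(f)=\alpha\bar\alpha,\qquad h_{\rm top}(f)=m\log {\rm M}(P),\qquad\text{where } {\rm M}(P)=\prod_{P(a)=0}\max(1,|a|);
\end{equation}
see \cite[\S1.3]{DH}. Any $\alpha\in\End_\Q(X)$ that is integral over $\Z$ becomes an endomorphism after an isogeny: replace the lattice $\Lambda={\rm H}_1(X,\Z)$ by $\Z[\alpha]\Lambda$. It becomes an automorphism if it is a unit. We use this without further mention.

As in \cite{DH}, a \emph{Salem number} is an algebraic integer $\lambda>1$ whose other conjugates have modulus at most $1$, with equality for at least one. Its real conjugates are $\lambda^{\pm1}$, the others lie on the unit circle, and its powers are Salem numbers. A \emph{Pisot unit} is an algebraic unit $\lambda>1$ whose other conjugates have modulus less than $1$.

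\subsection{Division algebras}

We use the following classical facts on central simple algebras over a number field $K$. The first two are in \cite[\S\S28--32]{Rei} and the third is in \cite[\S21]{Mum}.

\begin{enumerate}
\item[(D1)] Brauer classes correspond to finitely supported families of local invariants $\inv_u\in\Q/\Z$ with sum zero, which vanish at complex places and lie in $\frac12\Z/\Z$ at real places. The degree of the division algebra in a class is the least common multiple of the orders of its invariants. Extension of scalars multiplies the invariants by the local degrees.
\item[(D2)] Let $D$ be a central division $K$-algebra of degree $q$. If $K\subseteq K'\subseteq D$ is a field, its centralizer is a central division $K'$-algebra of degree $q/[K':K]$ in the class of $D\otimes_KK'$. An extension of $K$ of degree $q$ that splits $D$ embeds in $D$.
\item[(D3)] If $K$ is a CM-field, $D$ has a positive anti-involution if and only if $\inv_uD+\inv_{\bar u}D=0$ for all $u$, and $\inv_uD=0$ whenever $u=\bar u$. A totally indefinite quaternion division algebra over a totally real field always has one.
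\end{enumerate}

The next statement is part of \cite[Theorem 5]{Shi}; see also \cite[Chapter 9]{BL} and \cite[Theorem 3.1]{Tot}.

\begin{prop}[Shimura]\label{shimura}
Let $D$ be a division algebra with a positive anti-involution, with center $K$ and degree $q$. Let $\kappa\geq1$ be an integer, and attach an integer $s_\tau\geq0$ to each embedding $\tau\colon K\to\CC$. Assume one of the following.
\begin{enumerate}
\item[(i)] $D$ is a totally real field or a totally indefinite quaternion algebra, and all $s_\tau$ equal $\kappa$.
\item[(ii)] $K$ is a CM-field, $s_\tau+s_{\bar\tau}=\kappa q$ for all $\tau$, some product $s_\tau s_{\bar\tau}$ is non-zero, and not all $s_\tau$ equal $1$.
\end{enumerate}
Then there is a simple abelian variety $X$ of dimension $q\sum_\tau s_\tau$ with $\End_\Q(X)\simeq D$, on which an element with reduced characteristic polynomial $Q\in K[t]$ has analytic polynomial $\prod_\tau(\tau Q)^{s_\tau}$.
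\end{prop}

Recall also that for every CM-type $\Phi$ of a CM-field $E$ there is an abelian variety of dimension $[E:\Q]/2$ on whose tangent space $E$ acts through $\Phi$. Such a variety is simple if and only if $\Phi$ is \emph{primitive}, that is, not induced from a proper CM-subfield \cite[\S8.2]{ShiCM}.

\subsection{Adequate fields}

Let $\Qcm\subset\CC$ be the compositum of all CM-fields. It is Galois over $\Q$, and the number fields it contains are the totally real fields and the CM-fields. For any embedding $L\subset\CC$ we have $E=L\cap\Qcm$. Since $\Qcm/E$ is Galois,
\begin{equation}\label{disjoint}
[LK:K]=d\qquad\text{for every field $K$ with } E\subseteq K\subseteq\Qcm .
\end{equation}

Given an extension $L/K$ of number fields and a prime $\ell$, we say that a finite place $v$ of $K$ is \emph{$\ell$-full in $L$} if $[L:K]_\ell$ divides $[L_w:K_v]$ for all $w\mid v$. This is automatic if $\ell\nmid[L:K]$. So $L$ is adequate if and only if, for each $\ell$, there is a place $v$ of $E$ such that $v$ and $\bar v$ are $\ell$-full in $L$.

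\begin{lem}\label{full}
Let $K\subseteq L_1\subseteq L_2$ be number fields and $v$ a finite place of $K$.
\begin{enumerate}
\item[(i)] If $v$ is $\ell$-full in $L_2$, it is $\ell$-full in $L_1$.
\item[(ii)] If $v$ is $\ell$-full in $L_1$ and all places of $L_1$ above $v$ are $\ell$-full in $L_2$, then $v$ is $\ell$-full in $L_2$.
\item[(iii)] If $v$ is $\ell$-full in $L_2$, then so is every place $w\mid v$ of $L_1$ that minimizes $[L_{1,w}:K_v]_\ell$.
\item[(iv)] Let $K'/K$ be finite with $[L_1K':K']=[L_1:K]$, and let $u\mid v$ be a place of $K'$. If $u$ is $\ell$-full in $L_1K'$, then $v$ is $\ell$-full in $L_1$. The converse holds if $K'_u=K_v$.
\end{enumerate}
\end{lem}

\begin{proof}
For a place $w\mid v$ of $L_1$ we have $\sum_{w'\mid w}[L_{2,w'}:K_v]=[L_2:L_1]\,[L_{1,w}:K_v]$, which gives (i). Assertion (ii) is the multiplicativity of degrees. The degrees $[L_{1,w}:K_v]$ add up to $[L_1:K]$, so the minimum in (iii) divides $[L_1:K]_\ell$, and (iii) follows from multiplicativity again. For (iv), take the minimal polynomial of a generator of $L_1/K$. The local degrees in question are the degrees of its irreducible factors over $K_v$ and over $K'_u$, and each factor over $K_v$ is a product of factors over $K'_u$.
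\end{proof}

\begin{lem}\label{criteria}
Let $L$ be a number field.
\begin{enumerate}
\item[(i)] Suppose that $L$ has a totally real subfield $F_0$ such that, for every prime $\ell$, some place of $F_0$ is $\ell$-full in $L$. Then $L$ is adequate.
\item[(ii)] If $d=1$ or $d$ is prime, then $L$ is adequate, and strongly adequate when $E$ is a CM-field.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply Lemma \ref{full} (iii) to $F_0\subseteq E\subseteq L$. Conjugate places of $E$ lie above the same place of $F_0$ and have the same local degree over it, so if one attains the minimum then both do.

For (ii), we may assume that $d$ is prime. Let $Q\in E[t]$ define $L$. A Sylow $d$-subgroup of the Galois group of $Q\bar Q$ over $E$ acts non-trivially on the roots of $Q$ and on those of $\bar Q$. A group is not the union of two proper subgroups, so some element acts as a $d$-cycle on both sets. By \v{C}ebotarev's theorem, $Q$ and $\bar Q$ are irreducible over $E_v$ for a set of places $v$ of positive density. For these, $v$ and $\bar v$ are $d$-full in $L$. If $E$ is a CM-field, the places with $v=\bar v$ are ramified or inert over $E_0$, so they have density zero in $E$.
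\end{proof}

\section{Endomorphisms with prescribed eigenvalues}

In this section $P\in\Z[t]$ is monic and irreducible of degree $n$, $\alpha$ is a root of $P$, $L=\Q(\alpha)$, and $Q\in E[t]$ is the minimal polynomial of $\alpha$ over $E$. Thus $P=\prod_\sigma\sigma Q$, where $\sigma$ runs over the embeddings $E\to\CC$, and the factors are pairwise coprime. We prove the following refinement of Theorem A.

\begin{thm}\label{main}
A polynomial $\chi\in\CC[t]$ of degree $g\geq1$ is the analytic polynomial of an endomorphism $f$ with $P(f)=0$ on a simple abelian variety if and only if $L$ is adequate, $g=\kappa\, g(L)$ for an integer $\kappa$, and one of the following holds.
\begin{enumerate}
\item[(I)] $E$ is totally real and $\chi=P^{g/n}$.
\item[(II)] $E$ is a CM-field and $\chi=\prod_\sigma(\sigma Q)^{r_\sigma}$ for integers $r_\sigma\geq0$ with $r_\sigma+r_{\bar\sigma}=\kappa d$, subject to three conditions:
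\begin{enumerate}
\item[(1)] if $\kappa=d=1$, the CM-type $\{\sigma : r_\sigma=1\}$ is primitive;
\item[(2)] if $\kappa d\geq2$, some product $r_\sigma r_{\bar\sigma}$ is non-zero;
\item[(3)] if $\kappa=1$ and $d\geq2$, then $L$ is strongly adequate and not all $r_\sigma$ equal $1$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem A from Theorem \ref{main}]
We only have to decide when the integers $r_\sigma$ in (II) exist. If $\kappa\geq2$ or $d\geq3$, the values $1$ and $\kappa d-1$ on each pair $\{\sigma,\bar\sigma\}$ satisfy all the numerical conditions. What remains is the strong adequacy required for $\kappa=1$, which gives exception (a). If $\kappa=1$ and $d=2$, we need one pair with values $(1,1)$ and another with values $(2,0)$. This is possible exactly when $e_0\geq2$, which gives (b). The case $\kappa=d=1$ gives (c).
\end{proof}

Apart from a few classical cases, the construction has three steps.
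\begin{enumerate}
\item We enlarge $E$ to a CM-field $K$ of prescribed degree, in which the places provided by adequacy keep their completions but differ from their conjugates.
\item We put opposite invariants at these pairs of places and obtain a division algebra containing $LK$.
\item We distribute the multiplicities $r_\sigma$ among the embeddings of $K$ so that Proposition \ref{shimura} applies.
\end{enumerate}

\subsection{Construction of a division algebra}

\begin{prop}\label{algebra}
Let $L$ be adequate and let $h$ be an integer. Assume one of the following.
\begin{enumerate}
\item[(i)] $E$ is totally real and $h=2$.
\item[(ii)] $E$ is a CM-field, $L$ is strongly adequate and $h=1$.
\item[(iii)] $E$ is a CM-field and $h\geq2$.
\end{enumerate}
Then there are a CM-field $K\supseteq E$ with $[K:E]=h$ and a central division $K$-algebra $D$ of degree $d$ which contains $LK$ and has a positive anti-involution. The reduced characteristic polynomial of $\alpha\in D$ is $Q$.
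\end{prop}

\begin{proof}
For each prime $\ell\mid d$ choose a place $v_\ell$ of $E$ such that $v_\ell$ and $\bar v_\ell$ are $\ell$-full in $L$, with $v_\ell\neq\bar v_\ell$ in case (ii). We first find $K$ such that all $v_\ell$ and $\bar v_\ell$ split completely in $K/E$, and each $v_\ell$ lies below a place $u_\ell\neq\bar u_\ell$.

In case (i), take $K=E(\sqrt{-a})$, where $-a$ is a negative integer that is a square in $\Q_p$ for every prime $p$ below some $v_\ell$. In case (ii), take $K=E$.

In case (iii), weak approximation and Krasner's lemma give a monic polynomial $T\in E_0[t]$ of degree $h$ with the following properties. It has $h$ distinct real roots at every real place. It is Eisenstein at an auxiliary finite place. At each place $v_0$ of $E_0$ below some $v_\ell$,
$$E_{0,v_0}[t]/(T)\simeq (E\otimes_{E_0}E_{0,v_0})\times E_{0,v_0}^{\,h-2}.$$
Then $K_0=E_0[t]/(T)$ is a totally real field, and $K=K_0\otimes_{E_0}E$ is a CM-field of degree $h$ over $E$. For a place $v\mid v_0$ of $E$ we get $K\otimes_EE_v=K_0\otimes_{E_0}E_v\simeq E_v^{\,h}$, so $v$ splits completely. If $v_\ell\neq\bar v_\ell$, any $u_\ell$ above $v_\ell$ will do. If $v_\ell=\bar v_\ell$, then $K_0$ has a place above $v_0$ with completion $E_{v_\ell}$. This place splits in $K$ into two conjugate places above $v_\ell$, and we let $u_\ell$ be one of them.

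By \eqref{disjoint} and Lemma \ref{full} (iv), $[LK:K]=d$ and the places $u_\ell,\bar u_\ell$ are $\ell$-full in $LK$. Consider the Brauer class of $K$ with invariant $1/d_\ell$ at $u_\ell$, invariant $-1/d_\ell$ at $\bar u_\ell$, and invariant zero elsewhere. It is split by $LK$. Let $D$ be the division algebra representing the sum of these classes over all $\ell\mid d$. Their orders are pairwise coprime, so $D$ has degree $d$ by (D1). It contains $LK$ by (D2) and has a positive anti-involution by (D3). The last assertion holds because $Q$ is irreducible of degree $d$ over $K$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noindent\textbf{The conditions are sufficient.}

\smallskip
Suppose first that $E$ is totally real. If $d=1$, apply Proposition \ref{shimura} (i) to $D=E$. If $d=2$, choose two finite places of $E_0$ that are inert in $L$. The quaternion algebra over $E_0$ ramified exactly at these places is a totally indefinite division algebra containing $L$, and Proposition \ref{shimura} (i) gives $\chi=P^\kappa$. If $d\geq3$, take $D$ from Proposition \ref{algebra} (i) and give each conjugate pair of embeddings of $K$ the multiplicities $1$ and $\kappa d-1$. Proposition \ref{shimura} (ii) gives $\chi=P^{\kappa d}$, of degree $\kappa e_0d^2$.

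Now let $E$ be a CM-field. The case $\kappa=d=1$ is that of a primitive CM-type, so assume $\kappa d\geq2$. If all $r_\sigma$ equal $1$, then $\kappa=2$ and $d=1$ by (3), and $\chi=P$. Here $L$ is quadratic over $E_0$, and the quaternion construction above realizes $P$. If not all $r_\sigma$ equal $1$ and $L$ is strongly adequate, combine Proposition \ref{algebra} (ii) and Proposition \ref{shimura} (ii) with $s_\sigma=r_\sigma$.

It remains to treat the case where $L$ is not strongly adequate. Then $\kappa\geq2$ by (3), and $d\geq3$ by Lemma \ref{criteria} (ii). Take $K$ and $D$ from Proposition \ref{algebra} (iii) with $h=\kappa$. For one $\sigma$ in each conjugate pair, write
$$r_\sigma=\sum_{\tau|_E=\sigma}s_\tau,\qquad 0\leq s_\tau\leq d,$$
and put $s_{\bar\tau}=d-s_\tau$. The same formula then holds for $r_{\bar\sigma}$. By (2), one of the chosen $\sigma$ has $0<r_\sigma<\kappa d$. If all its summands lie in $\{0,d\}$, then both values occur, and we replace one pair $(0,d)$ of summands by $(1,d-1)$. So we may assume that some $s_\tau s_{\bar\tau}$ is non-zero. As $d\geq3$, not all $s_\tau$ equal $1$. Proposition \ref{shimura} (ii), used with the integer $1$ in place of $\kappa$, gives the analytic polynomial $\prod_\tau(\tau Q)^{s_\tau}=\chi$.

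\medskip
\noindent\textbf{The conditions are necessary.}

\smallskip
Let $f$ be an endomorphism of a simple $g$-dimensional abelian variety $X$ with $P(f)=0$. Identify $L$ with $\Q(f)\subseteq B=\End_\Q(X)$, and let $Z$ be the center of $B$. The field $E$ need not be central, so we work with $K=ZE\subseteq B$, which is totally real or a CM-field. Let $C$ be its centralizer in $B$. By (D2), $C$ is a central division $K$-algebra in the class of $B\otimes_ZK$, of some degree $q$. It contains $LK$, and $V$ is a vector space over $C$. With \eqref{disjoint} this gives
\begin{equation}\label{divisibility}
d\mid q\qquad\text{and}\qquad [K:\Q]\,q^2\mid 2g .
\end{equation}

\emph{The shape of $\chi$.} The tangent space is a module over $C\otimes_\Q\CC\simeq\prod_{\tau\colon K\to\CC}{\rm M}_q(\CC)$, and the reduced characteristic polynomial of $f\in C$ is $Q^{q/d}$. Hence $\chi=\prod_\sigma(\sigma Q)^{r_\sigma}$ for some integers $r_\sigma\geq0$. From $\chi\bar\chi=P^{2g/n}$ we get $r_\sigma+r_{\bar\sigma}=2g/n$. If $E$ is totally real, it follows that $n\mid g$ and $\chi=P^{g/n}$.

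\smallskip
\emph{The dimension.} If $K$ is a CM-field, then $2e_0\mid[K:\Q]$, and $e_0d^2\mid g$ by \eqref{divisibility}. If $K$ is totally real, so are $E$ and $Z$. Then $d\leq q\leq2$, and $g(L)=n$ divides $g$. In both cases $g=\kappa\,g(L)$ with $\kappa$ an integer. If $E$ is a CM-field, then $2g/n=\kappa d$.

\smallskip
\emph{Adequacy.} If $d\leq2$, Lemma \ref{criteria} (ii) gives adequacy, and strong adequacy when $E$ is a CM-field. Let $d\geq3$. Then $B$ has degree at least $3$, so $Z$ and $K$ are CM-fields. Conjugate places of $K$ lie above conjugate places of $Z$, with equal local degrees. By (D1), the conditions (D3) therefore pass from $B$ to $C$.

Let $\ell\mid d$. By (D1) there is a finite place $u$ of $K$ such that $q_\ell$ divides the order of $\inv_uC$. By (D3), $u\neq\bar u$, and $\bar u$ has the same property. By (D2), the class of $C\otimes_KLK$ contains a division algebra of degree $q/d$. So for every place $w\mid u$ of $LK$,
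$$\frac qd\,[(LK)_w:K_u]\,\inv_uC=0 .$$
This forces $d_\ell\mid[(LK)_w:K_u]$. Thus $u$, and likewise $\bar u$, is $\ell$-full in $LK$. By Lemma \ref{full} (iv), the places of $E$ below them are $\ell$-full in $L$, and $L$ is adequate. If $E$ is a CM-field and $\kappa=1$, then $2g=[E:\Q]d^2$, so $K=E$ by \eqref{divisibility} and $L$ is strongly adequate.

\smallskip
\emph{The multiplicities.} Let $E$ be a CM-field. If all products $r_\sigma r_{\bar\sigma}$ vanish, then $E$ acts on the tangent space only through the embeddings in a CM-type $\Phi$. So $J$ is the multiplication by $(i,\dots,i)\in\CC^\Phi\simeq E\otimes\R$, and every $E$-line in $V$ defines an abelian subvariety. Therefore $\kappa d^2=\dim_EV=1$, and $\Phi$ is primitive. This proves (1) and (2).

Finally, suppose that $\kappa=1$ and all $r_\sigma$ equal $1$, so that $d=2$. This leads to one of Shimura's exceptional cases, and we recall why it is impossible. We have $\dim_\Q C\geq8e_0=\dim_\Q V$. So $B=C$ is a quaternion algebra over $E$ and $\dim_BV=1$. The commutant $B'=\End_B(V)$ is again a quaternion division algebra over $E$, and $J\in B'\otimes\R$. Since $r_\sigma=r_{\bar\sigma}$ for all $\sigma$, the reduced trace of $J$ vanishes. Hence the quaternion conjugation of $B'$ sends $J$ to $-J$.

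Adjunction with respect to a Riemann form also sends $J$ to $-J$. It preserves $B$, hence $B'$, and it induces complex conjugation on $E$. The two anti-involutions commute, because quaternion conjugation is canonical. Their composite is a conjugate-linear automorphism of $B'$ of order two. Its fixed algebra $B_1$ has dimension $4e_0=g$ over $\Q$, and $J\in B_1\otimes\R$. For $0\neq x\in V$, the subspace $B_1x$ then contradicts the simplicity of $X$. This proves (3). \qed

\subsection{Application: some explicit units}

\begin{ex}\label{salemex}
Let $\mu$ be a Salem number or the positive square root of one. Then $\mu+\mu^{-1}$ is totally real, while $\mu$ is real but not totally real. So $L=\Q(\mu)$ has $E=\Q(\mu+\mu^{-1})$, $d=2$ and $g(L)=\deg\mu$. Hence $\mu$ is an eigenvalue exactly in the dimensions divisible by $\deg\mu$, and then $\lambda_1(f)=\mu^2$. The existence of these automorphisms is due to \cite{DH,Sug1}.
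\end{ex}

\begin{ex}\label{generic}
If the Galois group of $P$ contains an $n$-cycle, some prime is inert in $L$, and $L$ is adequate by Lemma \ref{criteria} (i). If the group is $S_n$ with $n\geq3$ and $L$ is not totally real, then $E=\Q$. The possible dimensions are then the multiples of $n^2$.
\end{ex}

\begin{ex}
Let $P=t^4+4t^3+9t^2+3t+1$. The polynomial $P(t-1)=t^4+3t^2-7t+4$ is known from Tate's tetrahedral modular form of level $133$. It has no real root, its discriminant is $7^2\cdot19^2$, and it reduces to
$$t(t^3+t+1)\bmod 2,\qquad (t-3)^2(t+3)^2\bmod7,\qquad (t+3)^3(t-9)\bmod 19 .$$
So $P$ is irreducible with Galois group $A_4$, and $E=\Q$, $d=4$. By Hensel's lemma $P$ is reducible over $\Q_7$ and $\Q_{19}$. It is reducible over every other $\Q_p$ because $A_4$ has no $4$-cycle. Hence $L$ is not adequate, and the roots of $P$ are not eigenvalues on any simple abelian variety. By Lemma \ref{criteria} (ii) there is no such example of smaller degree.
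\end{ex}

\section{Salem numbers}

In this section we prove Theorem B. Let $\lambda$ be a Salem number of degree $s$. No power of $\lambda$ lies in $\Qcm$, since a Salem number is real but not totally real. On the other hand $\lambda+\lambda^{-1}\in\Qcm$, so $\lambda$ and $\lambda^{-1}$ are the two conjugates of $\lambda$ over $\Qcm$. If $\sqrt\lambda\in\Q(\lambda)$, then $\sqrt\lambda$ is a Salem number of degree $s$. Otherwise it has degree $2s$ and is conjugate to $-\sqrt\lambda$, so it is not a Salem number.

\subsection{Entropy}

If $\sqrt\lambda$ is a Salem number, Example \ref{salemex} gives an automorphism in dimension $s$, and its entropy is $\log\lambda$ by \eqref{degrees}.

Conversely, let $f$ be an automorphism of a simple abelian variety with entropy $\log\lambda$, and keep the notation $P,Q,d,m$. Then $\lambda={\rm M}(P)^m$, and ${\rm M}(P)$ is up to sign the product of the roots of $P$ outside the unit circle.

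Suppose that $d$ is odd. Each $\sigma Q$ is irreducible over $\Qcm$ by \eqref{disjoint}, and it stays irreducible over the quadratic extension $R=\Qcm(\lambda)$. Let $R'$ be the splitting field of $P$ over $R$. The norm from $R'$ to $R$ of a root of $\sigma Q$ is up to sign a power of $(\sigma Q)(0)$, so it lies in $\Qcm$. Hence $\lambda^{[R':R]}={\rm N}_{R'/R}(\lambda)\in\Qcm$, a contradiction.

So $d$ is even. By Theorem A, $m=2g/n$ is a multiple of $d$, and therefore $m$ is even. An element of $\Gal(\overline\Q/\Q(\lambda))$ preserves the modulus of ${\rm M}(P)$. It must then permute the roots outside the unit circle, because any other set of the same number of roots has a product of smaller modulus. So it fixes ${\rm M}(P)$. (This is the usual argument showing that Mahler measures are Perron numbers.) We conclude that $\sqrt\lambda={\rm M}(P)^{m/2}\in\Q(\lambda)$, which proves part (i). \qed

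\subsection{Minimal dimension}

By Example \ref{salemex}, the dimension $\deg\sqrt\lambda$ is attained. Let $f$ be an automorphism of a simple abelian variety of dimension $g<2s$ with $\lambda_1(f)=\lambda$. It suffices to show that $\deg\sqrt\lambda$ divides $g$. Let $\alpha\in\CC$ be an eigenvalue with $\alpha\bar\alpha=\lambda$, and let $L=\Q(\alpha)\subset\CC$. Since $\lambda\notin\Qcm$, we have $d\geq2$.

\medskip
\noindent\textbf{The field $E$ is totally real.} Both $\alpha$ and $\bar\alpha$ are roots of $Q$. If $d\geq3$, then $\lambda$ has at most $\binom d2$ conjugates over $E$, so $2s<e_0d^2\leq g$, which is excluded. Thus $d=2$. If $\alpha$ were not real, we would have $\lambda=Q(0)\in E$. So $\alpha=\pm\sqrt\lambda$, and $g(L)=\deg\sqrt\lambda$ divides $g$.

\medskip
\noindent\textbf{The field $E$ is a CM-field.} We derive a contradiction. Let $\Omega$ be the set of pairs $\{a,b\}$ such that, for some $\sigma$, $a$ is a root of $\sigma Q$ and $b$ is a root of $\bar\sigma Q$. It consists of $e_0$ blocks of $d^2$ pairs, and $\Gal(\overline\Q/\Q)$ permutes the blocks transitively. Let $O$ be the orbit of $\{\alpha,\bar\alpha\}$. The equivariant map $\{a,b\}\mapsto ab$ sends $O$ onto the set of conjugates of $\lambda$, so $s$ divides $\#O$. Since
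$$\#O\leq e_0d^2\leq g<2s$$
and $e_0d^2\mid g$, this map is bijective and $g=e_0d^2$.

Let $\alpha_1=\alpha,\alpha_2,\dots,\alpha_d$ be the roots of $Q$ and put $\Gamma=\{(i,j):\{\alpha_i,\bar\alpha_j\}\in O\}$. Complex conjugation shows that $\Gamma$ is symmetric. As $\Gal(\overline\Q/E)$ is transitive on the $\alpha_i$, all rows of $\Gamma$ have the same size
$$\nu=\frac{s}{e_0d}>\frac d2 .$$
The number $\lambda^{-1}$ is conjugate to $\lambda$ over $E$, so it equals $\alpha_i\bar\alpha_j$ for a unique $(i,j)\in\Gamma$. By symmetry $i=j$, say $i=j=2$. Thus $|\alpha_1|>1>|\alpha_2|$, and $|\alpha_i\alpha_j|=1$ for all $(i,j)\in\Gamma$ other than $(1,1)$ and $(2,2)$.

Suppose that $d\geq3$. For $i\geq3$, row $i$ shows that more than half of the roots of $Q$ have modulus $|\alpha_i|^{-1}$. So $\alpha_3,\dots,\alpha_d$ have a common modulus $\rho$. If $\rho\neq1$, at most one root has modulus $\rho^{-1}$, although $\nu\geq2$. Hence $\rho=1$, and no element of $\Gamma$ has exactly one index in $\{1,2\}$. Rows $1$ and $3$ now give $\nu\leq2$ and $\nu\leq d-2$, contradicting $2\nu>d$.

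Therefore $d=\nu=2$ and $O=\Omega$. Each block contains two pairs of the form $\{a,\bar a\}$, so $\lambda$ has at least $2e_0$ real conjugates. It follows that $e_0=1$. But $d=2$, $e_0=1$ and $g=g(L)$ is exception (b) of Theorem A. This proves part (ii). \qed

\section{Perron and Pisot units}

In this section we prove Theorem C.

\subsection{Construction of an automorphism with prescribed first dynamical degree}

Let $\lambda$ be a Perron unit such that $F=\Q(\lambda)\subset\R$ is adequate. Since $F$ is real, $F_0=E(F)$ is totally real. Fix an odd prime $p\nmid[F:F_0]$. For each prime $\ell\neq p$ choose a place $v_\ell$ of $F_0$ that is $\ell$-full in $F$. Choose also a place $v_p\neq v_2$ of $F_0$ above a prime number that splits completely in the Galois closure of $F(\zeta_p,\lambda^{1/p})$, where $\zeta_p$ is a primitive $p$-th root of unity. This place is trivially $p$-full in $F$.

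For each place $w$ of $F$ above $v_2$ or $v_p$ we choose an element $a_w$ of the residue field $k_w$.
\begin{itemize}
\item If $w\mid v_2$, we require $t^2-a_wt+\lambda$ to be irreducible over $k_w$. This is possible because the quadratic extension of $k_w$ has $\#k_w+1\geq3$ elements of norm $\lambda$, and at most two of them lie in $k_w$.
\item If $w\mid v_p$, then $p$ divides $\#k_w-1$ and $\lambda$ is a $p$-th power in $k_w$. We take $z\in k_w^\times$ that is not a $p$-th power and put $a_w=z+\lambda/z$. Neither root of $t^2-a_wt+\lambda$ is a $p$-th power. The roots are distinct, since $p$ is odd and so $z^2$ is not a $p$-th power.
\end{itemize}
As $F\neq\Q$, every non-zero ideal of $\mathcal O_F$ is dense in $\R$. By the Chinese remainder theorem there is thus an $a\in\mathcal O_F$ which reduces to $a_w$ at all these places and satisfies $|a|<2\sqrt\lambda$. For a power $N$ of $p$, choose $y,\alpha\in\CC$ with
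$$y^2-ay+\lambda=0,\qquad \alpha^N=\lambda^{(N-1)/2}\,y .$$
Both are algebraic units, and $F_0\subseteq F\subset F(y)\subseteq F(\alpha)$.

\begin{lem}
The field $F(\alpha)$ is adequate. If $N$ is large, the maximal modulus of a conjugate of $\alpha$ is $\sqrt\lambda$.
\end{lem}

\begin{proof}
The places of $F$ above $v_2$ are inert in the quadratic extension $F(y)$, so they are $2$-full in it. A place of $F(y)$ above $w\mid v_p$ has residue field $k_w$, and $\lambda^{(N-1)/2}y$ is not a $p$-th power there. As $N$ is a power of the odd prime $p$, the polynomial $t^N-\lambda^{(N-1)/2}y$ is irreducible over this residue field \cite[VI, Theorem 9.1]{Lang}. So $[F(\alpha):F(y)]=N$, and all places of $F(y)$ above $v_p$ are $p$-full in $F(\alpha)$. Applying Lemma \ref{full} (ii) twice, we see that $v_\ell$ is $\ell$-full in $F(\alpha)$ for every prime $\ell$. By Lemma \ref{criteria} (i), $F(\alpha)$ is adequate.

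Let $\gamma\in\Gal(\overline\Q/\Q)$. If $\gamma\lambda=\lambda$, then $\gamma$ fixes $a$. Since $|a|<2\sqrt\lambda$, we get $|\gamma y|=\sqrt\lambda$ and hence $|\gamma\alpha|=\sqrt\lambda$. Otherwise $|\gamma\lambda|<\lambda$, and
$$|\gamma\alpha|=|\gamma\lambda|^{1/2}\cdot\big(|\gamma y|\,|\gamma\lambda|^{-1/2}\big)^{1/N}.$$
The pair $(\gamma\lambda,\gamma y)$ ranges over a finite set that does not depend on $N$. So $|\gamma\alpha|<\sqrt\lambda$ for all such $\gamma$ once $N$ is large.
\end{proof}

Theorem A, applied to an integral generator of $F(\alpha)$, embeds this field in the endomorphism algebra of a simple abelian variety. After an isogeny $\alpha$ is an automorphism, and its first dynamical degree is $\lambda$ by \eqref{degrees}.

It remains to check the cases listed in Theorem C (i). Lemma \ref{criteria} (ii) and Example \ref{generic} cover all of them except that of a quartic field $F$ with $F_0=\Q$. Such a field is real, so a quadratic subfield would be totally real; hence there is none, and the Galois group is $A_4$ or $S_4$. Complex conjugation is a transposition, so the group is $S_4$ and Example \ref{generic} applies. This proves part (i). \qed

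\subsection{The converse for Pisot units}

Let $\lambda$ be a Pisot unit and suppose that $\lambda=\lambda_1(f)$ for an automorphism $f$ of a simple abelian variety. Then $\lambda=\alpha\bar\alpha$ for a unit $\alpha\in\CC$ such that $L=\Q(\alpha)$ is adequate. The difficulty is that $\lambda$ need not lie in $L$. The following lemma replaces this inclusion, one prime at a time.

\begin{lem}\label{primeto}
For every prime $\ell$ there is a conjugate $\lambda'$ of $\lambda$ with $\ell\nmid[L(\lambda'):L]$.
\end{lem}

\begin{proof}
Let $R\subset\CC$ be the Galois closure of $L$, with group $G$, and let $S\subset R$ be the set of conjugates of $\lambda$. Consider the $G$-equivariant linear map
$$\phi\colon\Q^S\longrightarrow U=\mathcal O_R^\times\otimes\Q,\qquad b\longmapsto\prod_{x\in S}x^{b(x)} .$$
Its kernel consists of the constant functions, as observed by Mignotte \cite{Mig}. Indeed, constants lie in the kernel because $\lambda$ is a unit. Given $b$ in the kernel, we may apply an element of $G$ and subtract a constant to arrange $b\leq0$ and $b(\lambda)=0$. All terms of the relation $\sum_xb(x)\log|x|=0$ are then non-negative, so $b=0$.

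Choose a $G$-equivariant projection $\pi$ from $U$ onto the image of $\phi$. There is a unique $b\in\Q^S$ with $\phi(b)=\pi(\alpha)$ and $\sum_xb(x)=1/2$. By uniqueness, $b$ is invariant under $H=\Gal(R/L)$. The function $x\mapsto b(x)+b(\bar x)$ has sum $1$, and its image under $\phi$ is $\pi(\alpha\bar\alpha)=\lambda$. It is therefore the indicator function of $\lambda$. In other words,
$$b(\lambda)=\tfrac12,\qquad b(\bar x)=-b(x)\quad\text{for }x\neq\lambda .$$
Let $S_\pm=\{x\in S: b(x)=\pm\frac12\}$. Complex conjugation is a bijection from $S_+\setminus\{\lambda\}$ to $S_-$, so $\#S_+=\#S_-+1$. Both sets are unions of $H$-orbits. Hence some $H$-orbit in $S$ has size prime to $\ell$, and we take $\lambda'$ in it.
\end{proof}

Fix $\ell$ and take $\lambda'$ as in Lemma \ref{primeto}. Put $F'=\Q(\lambda')$ and $F_0'=E(F')$; the latter is totally real. Let $v$ be a place of $E=E(L)$ that is $\ell$-full in $L$. We now use the four parts of Lemma \ref{full}. By (ii), $v$ is $\ell$-full in $LF'$. By (i), it is $\ell$-full in $EF'$. By (iii), some place of $EF_0'$ is $\ell$-full in $EF'$. Finally $[EF':EF'_0]=[F':F'_0]$ by \eqref{disjoint}, so by (iv) some place of $F_0'$ is $\ell$-full in $F'$. Since $F'\simeq\Q(\lambda)$ and $\ell$ was arbitrary, $\Q(\lambda)$ is adequate. This proves the equivalence in Theorem C (ii). \qed

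\subsection{Application: Pisot units of degree six}\label{sextic}

We finish the proof of Theorem C by exhibiting a real sextic field that is not adequate. Let $R$ be the splitting field of
$$T=t^5-211(t+3)^2 .$$
This field is known from the icosahedral modular form of weight one and level $633$ (see \cite{BuL}). We verify directly what we need. The polynomial $T$ is Eisenstein at $211$, its discriminant is $3^{12}\cdot7^2\cdot211^4$, and it reduces to
$$t^2(t-1)^3\bmod3,\qquad (t^2-1)(t^3+t-1)\bmod5,\qquad (t-2)^2(t^3+4t^2+5t+3)\bmod 7 .$$
The cubic factor modulo $5$ is irreducible and the discriminant is a square, so $\Gal(R/\Q)=A_5$. The real roots of $T$ are positive and $t^5/(t+3)^2$ is increasing for $t>0$. So $T$ has only one real root, and complex conjugation is an involution $c\in A_5$.

No decomposition group at a finite prime has order divisible by $4$. At $3$ and $7$, Hensel's lemma factors $T$ into a quadratic and a cubic, so the group lies in a subgroup of order $6$. At $211$ the group is solvable and contains a $5$-cycle, so it has order $5$ or $10$. At all other primes it is cyclic.

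The subgroups of order $10$ of $A_5$ are maximal and conjugate to each other, and every involution lies in one of them. Let $H$ be one containing $c$, and let $F=R^H$. This sextic field is real, is not totally real, and has no proper subfield other than $\Q$. So $E(F)=\Q$ and $d=6$. A Sylow $2$-subgroup of any decomposition group has order at most $2$, so it fixes a point of $A_5/H$. The orbit of that point under the decomposition group has odd size. Hence $F$ has a place of odd local degree above every prime, and it is not adequate.

By Dirichlet's unit theorem, $F$ contains a unit $\lambda>1$ of modulus less than $1$ at all other archimedean places. Its powers are Pisot units generating $F$. None of them is the first dynamical degree of an automorphism of a simple abelian variety. \qed

\begin{rem}\label{perron}
The same field shows that adequacy is not necessary for general Perron units. Let $H'\subset A_5$ be a Sylow $2$-subgroup not containing $c$. The non-real field $L=R^{H'}$ has degree $15$. It is adequate by Lemma \ref{criteria} (i), because elements of order $3$ and $5$ have no fixed point on $A_5/H'$. Take a unit $\beta\in L$ with $|\beta|>1$ that has modulus less than $1$ at all other archimedean places. As $L$ has no subfield of index two, $\beta$ generates $L$. By Theorem A, $\beta\bar\beta$ is a first dynamical degree. It is a Perron unit whose stabilizer in $A_5$ is that of the pair $\{\beta,\bar\beta\}$. This stabilizer is $\langle c\rangle$, since $H'\cap cH'c$ is trivial. So $\Q(\beta\bar\beta)$ contains $F$. By Theorem A subfields of adequate fields are adequate, so $\Q(\beta\bar\beta)$ is not.
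\end{rem}

\end{document}
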